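\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T_\eta}
\newcommand{\NF}{\mathcal N}
\newcommand{\NT}{\mathcal{NT}_{\!\eta}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\w}{\mathbf w}
\newcommand{\I}{\mathbf I}
\newcommand{\St}{\mathbf S}
\newcommand{\cons}{\mathbin{::}}
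\newcommand{\mo}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\leT}{\sqsubseteq_{\mathcal T}}
\newcommand{\leO}{\sqsubseteq_{\mathrm{obs}}}
\newcommand{\leB}{\sqsubseteq_{\mathrm B}}
\newcommand{\leD}{\sqsubseteq_{\D}}
\newcommand{\dfn}[1]{\textbf{#1}}

\title{Quantitative Separation via Extensional Taylor Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blondeau-Patissier, Clairambault and Vaux Auclair proved that two pure $\lambda$-terms are observationally equivalent exactly when their extensional Taylor expansions have the same normal form. We extend this theorem to terms with weighted choices, and from the equivalence to the preorder.

For the untyped probabilistic $\lambda$-calculus, we show that the observational preorder is the coefficientwise order on normal forms of expansions. Each coefficient is, up to a known factor, a limit of probabilities of convergence in deterministic contexts. Hence deterministic contexts suffice to determine the preorder, and the standard model in probabilistic coherence spaces is inequationally fully abstract, which is false for PCF.

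Over any continuous semiring with fractions, the characterization holds for finitely branching terms, and for all terms if the observer counts choices. Without such a proviso it fails over every semiring. For real weights, we determine exactly which sets of choice operators satisfy it. Finally, for arbitrary non-deterministic terms, we show that inclusion of normal forms of expansions is inclusion in the relational model.
\end{abstract}

\section{Introduction}

Taylor expansion~\cite{ER} represents a $\lambda$-term as an infinite linear combination of finite resource terms. Its extensional version, due to Blondeau-Patissier, Clairambault and Vaux Auclair~\cite{BCV}, uses infinitely $\eta$-long resource terms. Their main theorem states that the normal form $\NT(M)$ of this expansion characterizes the theory $\mathbf H^*$: for pure terms, $\NT(M)=\NT(N)$ iff $M$ and $N$ are head normalizable in the same contexts. The coefficients play no role in that theorem, because the expansion of a pure term is determined by its support. They carry information as soon as terms can make choices, and the present paper asks whether this information is observable. We first review what is known.

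\subsection{Separation in the presence of choices}

\paragraph{Probabilistic choice.}
Add to the $\lambda$-calculus a construct $M\oplus N$ that behaves as $M$ or as $N$ at random, and let $\obs(M)$ be the probability that the head reduction of $M$ terminates. The \emph{observational preorder} $M\leO N$ holds when $\obs(C[M])\le\obs(C[N])$ for every probabilistic context $C$.

The associated equivalence is well understood. Leventis~\cite{Lev} proved that it is the equality of probabilistic Nakajima trees. From this, Clairambault and Paquet~\cite{CP} and Leventis and Pagani~\cite{LP} deduced that it is also the equality in the reflexive object $\D$ of probabilistic coherence spaces~\cite{EPT11}. Curzi and Pagani~\cite{CuP} identified it with applicative bisimilarity. Dal Lago and Leventis~\cite{DL} proved that ordinary, non-extensional Taylor expansion induces the equality of probabilistic B\"ohm trees.

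These are all results on equivalences. For the preorder, the results we know of are negative. Applicative similarity is strictly finer than $\leO$~\cite{CuP}. In probabilistic PCF, the order of probabilistic coherence spaces is strictly finer than the observational preorder~\cite{EPT18}. Roughly, a typed context only evaluates a power series, and it cannot refute an inequality such as $p^2\le p$ that fails coefficientwise.

\paragraph{Other weights.}
Probabilities can be replaced by scalars from a semiring~\cite{LMMP}, and the normalization of ordinary Taylor expansion has been studied for such weighted terms~\cite{Vaux,TAO}. Booleans give non-deterministic choice with may-convergence~\cite{BEM}. In the related resource calculus with idempotent sums, Manzonetto and Pagani~\cite{MP} separate normal forms by resource contexts, while Breuvart~\cite{Bre} showed that the relational model is not fully abstract.

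\subsection{Our contributions}

A \dfn{B\"ohm context} is a context $(\lambda x_1\dots x_q.[\,])\,P_1\cdots P_n$ in which the $P_i$ are closed \emph{pure} terms. It makes no choice.

\begin{main}\label{A}
For all probabilistic $\lambda$-terms $M$ and $N$, the following are equivalent:
\begin{enumerate}
\item $\NT(M)\le\NT(N)$, coefficient by coefficient;
\item $\obs(C[M])\le\obs(C[N])$ for every probabilistic context $C$;
\item $\obs(C[M])\le\obs(C[N])$ for every B\"ohm context $C$;
\item $\sem M\le\sem N$ in the probabilistic coherence space $\D$.
\end{enumerate}
\end{main}

On pure terms, the equivalence of (1) and (2) gives back the theorem of~\cite{BCV}. Theorem~\ref{A} also implies the full abstraction theorem for $\D$ of~\cite{CP,LP}, and its proof does not use Leventis' theorem. To our knowledge, the characterizations of the preorder and the sufficiency of deterministic contexts are new.

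One would like the same statement for all terms over any semiring, where $\obs(M)$ is now the total weight of the terminating runs of $M$. Semirings are continuous and have fractions throughout (Section~\ref{sec:prelim}). We prove two positive results in this generality.

\begin{main}\label{B}
Over any semiring, conditions (1)--(3) are equivalent when $N$ is finitely branching. They are equivalent for all terms if each choice is given an additional formal weight $t$.
\end{main}

The unrestricted statement is false, and for real weights we locate the boundary exactly.

\begin{main}\label{C}
Over every semiring, the calculus with all weighted sums contains observationally equivalent terms with different $\NT$. So does the calculus with only the unweighted sum.

Over $[0,\infty]$, conditions (1) and (2) are equivalent for a given set of choice operators iff either every operator has total weight at most $1$, or no operator has two non-zero weights.
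\end{main}

For non-deterministic terms, the equivalence of (1) and (4) survives with no hypothesis.

\begin{main}\label{Dthm}
For all non-deterministic $\lambda$-terms, $\NT(M)\subseteq\NT(N)$ iff $\sem M\subseteq\sem N$ in the relational model $\D$.
\end{main}

\paragraph{The method.}
A normal resource term $m$ describes an experiment on a term $M$: evaluate $M$, check the head variable, and then, for each element of the $j$-th bag of $m$, run the corresponding experiment on the $j$-th argument. The coefficient of $m$ in $\NT(M)$, suitably normalized, is the weight of success. Dal Lago and Leventis~\cite{DL} use this reading of coefficients as tests on probabilistic B\"ohm trees. Our task is to carry out the experiment \emph{inside} the pure $\lambda$-calculus.

As in B\"ohm's classical technique~\cite[Chapter 10]{Bar}, we replace variables by tupling combinators. Each occurrence of a variable then returns control to the context, which can treat occurrences separately. This is what a typed context cannot do. A fixed context handles only head normal forms of bounded width, whereas one term may evaluate to head normal forms of all widths. The resulting error vanishes in the limit in Theorems~\ref{A} and~\ref{B}. Theorem~\ref{C} exploits terms for which it does not.

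\paragraph{How to read this paper.}
Section~\ref{sec:prelim} lists the results of~\cite{BCV} that we use. Section~\ref{sec:taylor} extends the expansion to weighted terms, and Section~\ref{sec:tests} builds the tests. Section~\ref{sec:char} proves the operational part of Theorem~\ref{A}, and Theorems~\ref{B} and~\ref{C}. Section~\ref{sec:rel} adds condition (4) and proves Theorem~\ref{Dthm}.

\section{Preliminaries on scalars and resource vectors}\label{sec:prelim}

\paragraph{Scalars.}
By a \dfn{semiring} we mean a commutative semiring $\K$, with $0\ne1$, such that:
\begin{itemize}
\item the relation $a\le b\iff\exists c,\ a+c=b$ is a partial order;
\item directed sets have suprema, preserved by sum and product in each argument;
\item positive integers are invertible.
\end{itemize}
Countable sums are suprema of finite ones, so $\K$ is a complete semiring with fractions in the sense of~\cite{BCV}. Since $\K$ is itself directed, it has a greatest element $\top$. Examples are the booleans $\B$, the half line $[0,\infty]$ and the tropical semiring. If $\K$ is a semiring, so are $\K[[t]]$ and its truncations $\K[t]/(t^n)$ for $n\ge1$, ordered coefficientwise. The truncation maps and the map $\K[[t]]\to\K$ setting $t=1$ preserve products and countable sums.

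\paragraph{Resource terms.}
Variables are partitioned into countably many \dfn{sequence variables} $\vec y=(y_0,y_1,\dots)$. A \dfn{value term} has the form $\lambda\vec y.e\,\vec m$. Here $e$ is a variable or a value term, and $\vec m=(\bar m_j)_{j\in\N}$ is a \dfn{stream}: a sequence of bags (finite multisets) of value terms, almost all empty. We write $\iota$ for the stream of empty bags, and $\bar m\cons\vec m$ for prefixing a bag. Abstraction of a single variable is derived: $\lambda x.\lambda\vec v.a$ is $\lambda\vec y.a'$, where $\vec y$ is fresh and $a'$ is $a$ with $x$ renamed $y_0$ and each $v_i$ renamed $y_{i+1}$.

A value term is \dfn{normal} if all the heads $e$ in it are variables. An \dfn{argument list} of a normal term $m=\lambda\vec y.z\,\vec m$ is an enumeration
\[(j_1,m_1),\dots,(j_r,m_r)\]
of the pairs $(j,m')$ with $m'\in\bar m_j$, with multiplicities. When $r=0$, we call $m$ a \dfn{leaf}. For a bag $\bar m$, let $\mathsf d(\bar m)$ be the number of permutations fixing an enumeration of it. The \dfn{multiplicity} $\mathsf m(m)$ is the product of $\mathsf d(\bar m)$ over all the bags occurring in $m$.

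\paragraph{Vectors.}
A value vector $V$ is a possibly infinite $\K$-linear combination of value terms, with finitely many free sequence variables in all. Its coefficient at $m$ is $V.m$. Constructors extend to vectors by multilinearity, and $U\{V/x\}$ denotes ordinary substitution. Each value term has a normal form, a finite sum of normal terms, and this defines a linear map $\NF$ on vectors. ``Linear'' always refers to countable combinations.

The \dfn{promotion} of $V$ is $V^!=\sum_n\frac1{n!}[V,\dots,V]$, with $n$ copies of $V$ in the bag. The promotion $(V_j)_j^!$ of a sequence has coefficient $\prod_jV_j^!.\bar m_j$ at $\vec m$. The expansion of a variable is the normal vector defined, by induction on value terms, by $x^\eta=\lambda\vec y.x\,\vec y^{\,!}$ and $\vec y^{\,!}=(y_j^\eta)_j^!$.

\begin{fact}[{\cite[Sections 4 and 5.1]{BCV}}]\label{f:vec}
For arbitrary vectors:
\begin{enumerate}
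\item the normal form of the result of a constructor, a promotion or a substitution is unchanged if the operands are replaced by their normal forms;
\item $U\{V/x\}$ is linear in $U$, and substitution commutes with constructors and promotions;
\item $\NF(x^\eta\{V/x\})=\NF(V)$;
\item $V^!.[m_1,\dots,m_n]=\mathsf d([m_1,\dots,m_n])^{-1}\prod_iV.m_i$.
\end{enumerate}
\end{fact}

The \dfn{extensional Taylor expansion} is defined, with $\vec y$ fresh, by
\begin{equation}\label{e:T}
\T(x)=x^\eta,\qquad\T(\lambda x.M)=\lambda x.\T(M),\qquad
\T(MN)=\lambda\vec y.\T(M)\,\bigl(\T(N)^!\cons\vec y^{\,!}\bigr),
\end{equation}
and $\NT(M)=\NF(\T(M))$.

\begin{fact}[{\cite[Sections 5.2 and 6.1]{BCV}}]\label{f:pure}
On pure terms:
\begin{enumerate}
\item $\NT$ is invariant under $\beta\eta$-conversion;
\item $\NT(P)=0$ if $P$ is not head normalizable;
\item $\NT(z\,z_0\cdots z_{l-1})=\lambda\vec y.z\,\bigl((z_0^\eta)^!\cons\cdots\cons(z_{l-1}^\eta)^!\cons\vec y^{\,!}\bigr)$ for variables $z,z_0,\dots,z_{l-1}$.
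\end{enumerate}
\end{fact}

\section{Taylor expansion of weighted terms}\label{sec:taylor}

In this section we derive a recursive formula for the coefficients of $\NT(M)$ in terms of the head reduction of $M$. Analogous results for ordinary Taylor expansion are in~\cite{Vaux,TAO,DL}. Our proof reduces the question to the pure case.

\subsection{Syntax and evaluation}

An \dfn{operator} is a non-empty tuple $\w=(w_1,\dots,w_r)$ of scalars, and a \dfn{signature} $\Sigma$ is a set of operators. The terms of $\Lambda_\Sigma$ are
\[M,N::=x\mid\lambda x.M\mid MN\mid\w(M_1,\dots,M_r)\qquad(\w\in\Sigma).\]
A signature over $[0,\infty]$ is \dfn{probabilistic} if $\sum_iw_i\le1$ for each of its operators. For example, $\oplus$ is $(\frac12,\frac12)$. We write $\I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$.

Each term is uniquely of the form $\lambda\vec x.R\,\vec N$, where $\vec x$ and $\vec N$ are finite lists and $R$ is a variable, a $\beta$-redex or a choice. In the first case, it is a \dfn{head normal form} (hnf). In the second, it performs a \dfn{head $\beta$-step}, of weight $1$. If $R=\w(M_1,\dots,M_r)$, it has $r$ \dfn{choice steps}; the $i$-th has weight $w_i$ and leads to $\lambda\vec x.M_i\vec N$. A \dfn{run} is a finite sequence of steps ending in a hnf, and its weight is the product of the weights of its steps. Let $\ev_M(H)$ be the total weight of the runs from $M$ to $H$, and put
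\[\obs(M)=\sum_H\ev_M(H).\]
Clearly $\obs(\lambda x.M)=\obs(M)$. For a probabilistic signature, $\obs(M)\le1$.

We write $M\leO N$ if $\obs(C[M])\le\obs(C[N])$ for all contexts $C$ of $\Lambda_\Sigma$, and $M\leB N$ if this holds for all B\"ohm contexts.

Let $H$ be a hnf and $\vec y$ a sequence variable fresh for $H$. We may write
\[H=\lambda y_0\dots y_{n-1}.z\,N_0\cdots N_{l-1}.\]
The \dfn{width} of $H$ is $\max(n,l)$, its \dfn{head} is $\hd(H)=z$, and its \dfn{arguments} are
\[H_j=N_j\quad(j<l),\qquad\qquad H_j=y_{j+n-l}\quad(j\ge l).\]
When $H$ is compared with a resource term, $\vec y$ is always the outer binder of that term.

\subsection{The expansion}

We extend \eqref{e:T} by
\[\T(\w(M_1,\dots,M_r))=\sum_iw_i\,\T(M_i),\]
and we write $M\leT N$ when $\NT(M)\le\NT(N)$ coefficientwise. By Fact~\ref{f:vec}(1), $\NT$ is compositional. Each clause is monotone, since it only involves sums and products of scalars. Hence $\leT$ is preserved by contexts. Moreover, $\NT(\lambda x.M)$ and $\NT(MN)$ are linear in $\NT(M)$.

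\begin{lemma}\label{l:subst}
$\NT(M\{N/x\})=\NF\bigl(\NT(M)\{\NT(N)/x\}\bigr)$. In particular, this vector is linear in $\NT(M)$.
\end{lemma}
\begin{proof}
By Fact~\ref{f:vec}(1), it suffices to show that $\T(M)\{\T(N)/x\}$ and $\T(M\{N/x\})$ have the same normal form. We argue by induction on $M$, as in~\cite[Section 5.2]{BCV}. The case $M=x$ is Fact~\ref{f:vec}(3), and the case of another variable is trivial. For an abstraction or an application, substitution commutes with the defining clause by Fact~\ref{f:vec}(2), and we conclude by induction and Fact~\ref{f:vec}(1). The case of a choice holds by linearity.
\end{proof}

\begin{lemma}\label{l:basic}
On weighted terms:
\begin{enumerate}
\item $\NT$ is invariant under $\beta$-conversion;
\item $\NT(M)=0$ if $M$ has an infinite sequence of head $\beta$-steps;
\item $\NT(H)=\lambda\vec y.\hd(H)\,(\NT(H_j))_j^!$ for every hnf $H$.
\end{enumerate}
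\end{lemma}
\begin{proof}
Take a fresh variable $c_\w$ for each operator $\w$ involved. Let $M^\circ$ be the pure term obtained from $M$ by replacing each choice $\w(M_1,\dots,M_r)$ with $c_\w M_1^\circ\cdots M_r^\circ$. Put $\Pi_\w=\w(\pi_1,\dots,\pi_r)$, where $\pi_i=\lambda z_1\dots z_r.z_i$.

Lemma~\ref{l:subst}, applied to the pure equation $\NT(\pi_iz_1\cdots z_r)=\NT(z_i)$, gives $\NT(\pi_iM_1\cdots M_r)=\NT(M_i)$. By linearity, $\Pi_\w M_1\cdots M_r$ and $\w(M_1,\dots,M_r)$ have the same $\NT$. By compositionality, so do $M$ and $M^\circ\{\Pi_\w/c_\w\}_\w$. Thus $\NT(M)$ is a linear function of $\NT(M^\circ)$.

A $\beta$-step of $M$ gives a $\beta$-step of $M^\circ$, and a head $\beta$-step gives a head step. So (1) and (2) follow from Fact~\ref{f:pure}.

For (3), start from Fact~\ref{f:pure}(3) with the $z_j$ fresh and distinct, and substitute $N_j$ for $z_j$. Lemma~\ref{l:subst} and Fact~\ref{f:vec} yield
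\[\NT(z\,N_0\cdots N_{l-1})=\lambda\vec v.z\,\bigl(\NT(N_0)^!\cons\cdots\cons\NT(N_{l-1})^!\cons\vec v^{\,!}\bigr).\]
Abstracting $y_0,\dots,y_{n-1}$ renames each $v_i$ as $y_{n+i}$, which gives the formula.
\end{proof}

\subsection{Commutation with evaluation}

We state the next lemma abstractly, since it will also apply to the relational model.

\begin{lemma}\label{l:principle}
Let $X$ be a set. Suppose that, for every semiring $\K$, a map $F$ sends $\K$-weighted terms to $\K^X$, and that:
\begin{itemize}
\item[(a)] $F$ is invariant under head $\beta$-steps;
\item[(b)] $F(\lambda\vec x.\w(M_1,\dots,M_r)\vec N)=\sum_iw_iF(\lambda\vec x.M_i\vec N)$;
\item[(c)] $F(M)=0$ if $M$ has an infinite sequence of head $\beta$-steps;
\item[(d)] $F$ commutes with the map $\K[[t]]\to\K$ setting $t=1$.
\end{itemize}
Then $F(M)=\sum_H\ev_M(H)\,F(H)$.
\end{lemma}
\begin{proof}
Let $M^t$ be the $\K[[t]]$-weighted term obtained by multiplying every weight of $M$ by $t$. Put
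\[G(M)=F(M^t),\qquad G'(M)=\sum_\rho t^{|\rho|}\,\mathrm{wt}(\rho)\,F(H_\rho^t),\]
where $\rho$ ranges over the runs from $M$, with $|\rho|$ choice steps, weight $\mathrm{wt}(\rho)$ and result $H_\rho$.

Perform head $\beta$-steps from $M$ as long as possible. If this never stops, then $G(M)=G'(M)=0$. If it stops on a hnf $H$, then $G(M)=G'(M)=F(H^t)$. Otherwise it stops on a choice with weights $w_i$ and successors $M_i'$. Then $G(M)=t\sum_iw_iG(M'_i)$, and $G'$ satisfies the same equation. By induction on $n$, simultaneously for all $M$, the series $G(M)$ and $G'(M)$ agree in degrees less than $n$. So they are equal, and we set $t=1$.
\end{proof}

It is convenient to normalize coefficients. The \dfn{moment} of $M$ at a normal term $m$ is
\[\mo Mm=\mathsf m(m)\cdot\NT(M).m.\]
As $\mathsf m(m)$ is invertible, $M\leT N$ iff $\mo Mm\le\mo Nm$ for all $m$.

\begin{theorem}\label{t:comm}
We have $\NT(M)=\sum_H\ev_M(H)\,\NT(H)$. If $m=\lambda\vec y.z\,\vec m$ has argument list $(j_i,m_i)_{1\le i\le r}$ and $\vec y$ is fresh for $M$, then
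\begin{equation}\label{e:rec}
\mo Mm=\sum_{H:\ \hd(H)=z}\ev_M(H)\prod_{i=1}^r\mo{H_{j_i}}{m_i}.
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:principle} to $\NT$. Conditions (a) and (c) are in Lemma~\ref{l:basic}, and (b) holds by linearity. Condition (d) holds because $\T$ and $\NF$ are defined by sums, products and inverses of integers. Equation~\eqref{e:rec} follows by Lemma~\ref{l:basic}(3) and Fact~\ref{f:vec}(4), since $\mathsf m(m)=\prod_j\mathsf d(\bar m_j)\prod_i\mathsf m(m_i)$.
\end{proof}

\begin{corollary}\label{c:obs}
We have $\obs(M)=\sum_{m\text{ a leaf}}\mo Mm$. Consequently:
\begin{enumerate}
\item $\obs$ is invariant under $\beta$-conversion;
\item $\obs(M\theta\,\vec P)=\sum_H\ev_M(H)\,\obs(H\theta\,\vec P)$, for every list of terms $\vec P$ and every substitution $\theta$ of closed terms for variables;
\item $M\leT N$ implies $M\leO N$, which implies $M\leB N$.
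\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{e:rec}, a hnf has moment $1$ at exactly one leaf and moment $0$ at the others. This gives the formula, so $\obs(M)$ is a linear and monotone function of $\NT(M)$. Items (1) and (3) follow. For (2), $\NT(M\theta\,\vec P)$ is linear in $\NT(M)$, and we apply Theorem~\ref{t:comm}.
\end{proof}

\section{B\"ohm-out of Taylor coefficients}\label{sec:tests}

We now build B\"ohm contexts that evaluate \eqref{e:rec}. Fix a normal term $m$. Name its bound sequence variables so that they are pairwise distinct, and distinct from its free ones. A term $M$ is \dfn{apart} from $m$ if no free variable of $M$ belongs to a sequence variable bound in $m$. In that case, if $H$ is the result of a run from $M$, each $H_{j_i}$ is apart from $m_i$.

Fix also $k\ge1$ such that, in every stream of $m$, all bags of index at least $k$ are empty. A hnf is \dfn{narrow} if its width is at most $k$, and \dfn{wide} otherwise.

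\subsection{The tests}

Assign distinct Church numerals $\code x$ to the variables $x$. Let $\mathbf E$ be a closed pure term such that $\mathbf E\,\code x\,\code z\,P\,Q$ is $\beta$-equal to $P$ if $x=z$, and to $Q$ otherwise. Put
\[U_x=\lambda a_0\dots a_{3k-1}\,s.\ s\,\code x\,a_0\cdots a_{3k-1}.\]
Let $M^\sharp$ be the closed term obtained by substituting $U_x$ for each free variable $x$ of $M$.

The combinator $U_x$ passes control to its argument of index $3k$. Which argument this is depends on the hnf under inspection, so the test provides one receiver $S_d$ for each possibility.

\begin{definition}
Let $m=\lambda\vec y.z\,\vec m$ have argument list $(j_i,m_i)_{1\le i\le r}$, and let $Q$ be a term. By induction on $m$, define the list of terms
\[\St(m,Q)=U_{y_0},\dots,U_{y_{2k-1}},\ S_{-k},\dots,S_k,\]
where
\begin{gather*}
S_d=\lambda g\,a_0\dots a_{3k-1}\,b_1\dots b_{k-d}.\ \mathbf E\,g\,\code z\,B_1\,\Omega,\\
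B_{r+1}=Q,\qquad B_i=a_{j_i}\,\St(m_i,B_{i+1})\quad(1\le i\le r),
\end{gather*}
and the bound variables are not free in $Q$.
\end{definition}

The term $Q$ is the continuation, to be run if the test succeeds. The list $\St(m,Q)$ is pure if $Q$ is, and closed if $Q$ is. Its construction commutes with substitution in $Q$.

\begin{lemma}\label{l:narrow}
Let $H$ be a narrow hnf, apart from $m$, and let $Q$ be closed. Put $Q_{r+1}=Q$ and $Q_i=H_{j_i}^\sharp\,\St(m_i,Q_{i+1})$. Then $H^\sharp\,\St(m,Q)$ is $\beta$-equal to $Q_1$ if $\hd(H)=z$, and to $\Omega$ otherwise.
\end{lemma}
\begin{proof}
Write $H=\lambda y_0\dots y_{n-1}.z'N_0\cdots N_{l-1}$ and $d=n-l$, so $-k\le d\le k$. After $n$ steps, $H^\sharp\,\St(m,Q)$ becomes
\[U_{z'}\ N_0^\sharp\cdots N_{l-1}^\sharp\ U_{y_n}\cdots U_{y_{2k-1}}\ S_{-k}\cdots S_k.\]
Call these arguments $A_0,A_1,\dots$. The first $2k-d$ of them are $A_j=H_j^\sharp$, and $2k-d\ge k$. The others are $A_{3k-d+e}=S_e$ for $-k\le e\le k$. In particular $A_{3k}=S_d$, and exactly $k-d$ arguments follow it. So the term reduces to
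\[S_d\,\code{z'}\,A_0\cdots A_{3k-1}\,S_{d+1}\cdots S_k,\]
and then to $\mathbf E\,\code{z'}\,\code z\,(B_1\{A_j/a_j\}_j)\,\Omega$. Since every $j_i$ is less than $k$, we have $B_1\{A_j/a_j\}_j=Q_1$.
\end{proof}

\subsection{What a test measures}

In the next two formulas, $\sum'$ ranges over the narrow hnfs with head $z$. We define the \dfn{truncated moment} and the \dfn{overflow} by induction on $m$:
\begin{align*}
\mo Mm_k&={\sum_H}'\ev_M(H)\prod_{i=1}^r\mo{H_{j_i}}{m_i}_k,\\
e_k(M,m)&=\sum_{H\text{ wide}}\ev_M(H)+{\sum_H}'\ev_M(H)\sum_{i=1}^r\Bigl(\prod_{i'<i}\mo{H_{j_{i'}}}{m_{i'}}_k\Bigr)e_k(H_{j_i},m_i).
\end{align*}
Every hnf is narrow for large $k$. By \eqref{e:rec}, continuity and induction on $m$, the truncated moments increase with $k$, and
\begin{equation}\label{e:sup}
\sup_k\mo Mm_k=\mo Mm.
\end{equation}

\begin{lemma}\label{l:sandwich}
Let $\kappa\in\K$ satisfy $\obs(P)\le\kappa$ for all $P\in\Lambda_\Sigma$. If $M\in\Lambda_\Sigma$ is apart from $m$ and $Q\in\Lambda_\Sigma$ is closed, then
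\[\mo Mm_k\,\obs(Q)\ \le\ \obs\bigl(M^\sharp\,\St(m,Q)\bigr)\ \le\ \mo Mm_k\,\obs(Q)+\kappa\,e_k(M,m).\]
\end{lemma}
\begin{proof}
We argue by induction on $m$. By Corollary~\ref{c:obs}(2), the middle term is
\[\sum_H\ev_M(H)\,\obs\bigl(H^\sharp\,\St(m,Q)\bigr).\]
If $H$ is wide, the second factor lies between $0$ and $\kappa$. If $H$ is narrow, Lemma~\ref{l:narrow} shows that it is $0$ when $\hd(H)\ne z$, and $\obs(Q_1)$ when $\hd(H)=z$.

In the last case, put $p_i=\mo{H_{j_i}}{m_i}_k$ and $\varepsilon_i=e_k(H_{j_i},m_i)$. The induction hypothesis gives
\[p_i\,\obs(Q_{i+1})\le\obs(Q_i)\le p_i\,\obs(Q_{i+1})+\kappa\,\varepsilon_i.\]
Chaining these inequalities,
\[p_1\cdots p_r\,\obs(Q)\le\obs(Q_1)\le p_1\cdots p_r\,\obs(Q)+\kappa\sum_ip_1\cdots p_{i-1}\,\varepsilon_i.\]
It remains to sum over $H$.
\end{proof}

To compare two terms $M$ and $N$, list their free variables as $x_1,\dots,x_q$, name the binders of $m$ so that both terms are apart from $m$, and form the B\"ohm context
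\[C_{m,k}=(\lambda x_1\dots x_q.[\,])\ U_{x_1}\cdots U_{x_q}\ \St(m,\I).\]
Then $C_{m,k}[M]$ is $\beta$-equal to $M^\sharp\,\St(m,\I)$, and $\obs(\I)=1$. So, for $M$ and likewise for $N$,
\begin{equation}\label{e:test}
\mo Mm_k\ \le\ \obs(C_{m,k}[M])\ \le\ \mo Mm_k+\kappa\,e_k(M,m).
\end{equation}

\section{Characterization of the observational preorder}\label{sec:char}

\subsection{Probabilistic terms}

\begin{theorem}\label{t:prob}
Let $\Sigma$ be probabilistic. For all $M\in\Lambda_\Sigma$ and all normal $m$,
\[\lim_{k\to\infty}\obs(C_{m,k}[M])=\mo Mm.\]
The preorders $\leT$, $\leO$ and $\leB$ coincide on $\Lambda_\Sigma$.
\end{theorem}
\begin{proof}
We may take $\kappa=1$. Since $\sum_H\ev_M(H)\le1$, two inductions on $m$ show that all moments are at most $1$, and that $e_k(M,m)$ is at most the number $s$ of value subterms of $m$, counted with multiplicity.

We prove that $e_k(M,m)\to0$, by induction on $m$. The overflow has the form $\sum_H\ev_M(H)f_k(H)$, with $0\le f_k(H)\le s$. A fixed $H$ is narrow for large $k$, and then $f_k(H)\le\sum_ie_k(H_{j_i},m_i)$, which tends to $0$ by induction. Dominated convergence gives the claim.

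The limit now follows from \eqref{e:sup} and \eqref{e:test}. It shows that $M\leB N$ implies $M\leT N$, and Corollary~\ref{c:obs}(3) closes the cycle.
\end{proof}

The passage to the limit cannot be avoided. A fixed B\"ohm context converges on $\lambda y_0\dots y_p.y_p$ for all large $p$, although these terms have moment $0$ at $\lambda\vec y.y_0\,\iota$.

The theorem turns questions about contexts into inequalities between numbers.

\begin{example}
For all probabilistic terms $M$ and $N$,
\[x\,(M\oplus N)\ \leO\ xM\oplus xN\quad\iff\quad M\leO N\ \text{ or }\ N\leO M.\]
Indeed, let $m$ have head $x$ and first bag $[m_1,\dots,m_r]$, and put $a_i=\mo M{m_i}$ and $b_i=\mo N{m_i}$. The other bags contribute a common factor to both sides, equal to $1$ if they are empty. So by \eqref{e:rec}, the left-hand relation amounts to the inequalities
\[\prod_i\frac{a_i+b_i}2\le\frac12\Bigl(\prod_ia_i+\prod_ib_i\Bigr).\]
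For $r=2$, this reads $(a_1-b_1)(a_2-b_2)\ge0$, which fails for some $m_1,m_2$ if $M$ and $N$ are incomparable. If they are comparable, the general inequality follows from this two-factor one by induction on $r$.
\end{example}

\subsection{Arbitrary semirings}

The \dfn{finitely branching} terms form the largest set of terms $N$ such that $\ev_N$ has finite support, and all arguments $H_j$ of the hnfs in this support belong to the set. Pure terms are finitely branching, and so are choices between finitely branching terms. The next two results make up Theorem~\ref{B}.

\begin{theorem}\label{t:fin}
Let $\K$, $\Sigma$ and $M$ be arbitrary, and let $N$ be finitely branching. Then $M\leT N$, $M\leO N$ and $M\leB N$ are equivalent.
\end{theorem}
\begin{proof}
By induction on $m$, we have $e_k(N,m)=0$ for large $k$: the finitely many hnfs in the support of $\ev_N$ are eventually narrow, and the induction hypothesis applies to the finitely many pairs $(H_{j_i},m_i)$. Assume $M\leB N$, and use \eqref{e:test} with $\kappa=\top$. For large $k$,
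\[\mo Mm_k\le\obs(C_{m,k}[M])\le\obs(C_{m,k}[N])=\mo Nm_k\le\mo Nm.\]
By \eqref{e:sup}, $M\leT N$. The other implications are Corollary~\ref{c:obs}(3).
\end{proof}

Recall that $M^t$ is $M$ with all weights multiplied by $t$. The series $\obs(M^t)$ sorts the runs of $M$ by their number of choices.

\begin{corollary}\label{c:count}
For all $\K$ and all $\K$-weighted terms $M$ and $N$, the relations $M^t\leT N^t$, $M^t\leO N^t$ and $M^t\leB N^t$ over $\K[[t]]$ are equivalent.
\end{corollary}
\begin{proof}
Assume $M^t\leB N^t$. Truncation modulo $t^n$ commutes with $\obs$ and $\NT$, so the same relation holds over $\K[t]/(t^n)$. There, every term whose weights are multiples of $t$ is finitely branching, because it has finitely many runs with fewer than $n$ choice steps. By Theorem~\ref{t:fin}, $\NT(M^t)\le\NT(N^t)$ modulo $t^n$. This holds for every $n$, so $M^t\leT N^t$.
\end{proof}

\subsection{The limits of separation}

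We now construct a term whose overflow does not vanish. The idea of defeating every finite context with an infinite sum of terms of growing arity is the one used by Breuvart~\cite{Bre} in the resource calculus.

\begin{lemma}\label{l:ogre}
Suppose that a construct $M\boxplus N$ can be built from $M$, $N$, $\Omega$ and the operators of $\Sigma$, such that
\[\NT(M\boxplus N)=p\,\NT(M)+q\,\NT(N)\qquad\text{with }p,q\ge1.\]
Suppose also that $\kappa=\sum_{n\in\N}p$ bounds $\obs$ on $\Lambda_\Sigma$. Then $\Lambda_\Sigma$ contains two observationally equivalent closed terms with different $\NT$.
\end{lemma}
\begin{proof}
Let $\Theta$ be a fixed point combinator. Put $O=\Theta\,(\lambda f.\,\I\boxplus\lambda y.f)$ and $O'=\lambda y.O$, so that $O$ is $\beta$-equal to $\I\boxplus O'$. At the leaf $\lambda\vec y.y_0\,\iota$, the moment of $O$ is at least $p\ge1$. That of $O'$ is $0$, since $O$ is closed. So $\NT(O)\ne\NT(O')$.

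By linearity, $\obs(O\vec P)=p\,\obs(\I\vec P)+q\,\obs(O'\vec P)$ for every list $\vec P$. For the empty list, this gives $\obs(O)\ge p+\obs(O)$. Hence $\obs(O)\ge np$ for all $n$, and $\obs(O)=\kappa$. For a non-empty list, it gives $\obs(OP_1\cdots P_n)\ge\obs(OP_2\cdots P_n)$. Therefore $\obs(O\vec P)=\kappa$ for all $\vec P$, and then $\obs(O'\vec P)=\kappa$ as well.

Let $C$ be a context and $h$ a fresh variable. For $L\in\{O,O'\}$ we have $C[L]=C[h]\{L/h\}$, so Corollary~\ref{c:obs}(2) gives
\[\obs(C[L])=\sum_H\ev_{C[h]}(H)\,\obs(H\{L/h\}).\]
The last factor is $\kappa$ if the head of $H$ is $h$, and $1$ otherwise. It does not depend on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Over any semiring, Lemma~\ref{l:ogre} applies to the signature of all operators, with $\boxplus=(\top,1)$. It also applies to the signature $\{(1,1)\}$: there every run has weight $1$, so $\obs$ is bounded by $\sum_{n\in\N}1$.

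Now let $\K=[0,\infty]$. If every operator has total weight at most $1$, then $\leT$ and $\leO$ coincide by Theorem~\ref{t:prob}. If no operator has two non-zero weights, then each term has at most one run of non-zero weight. All terms are then finitely branching, and Theorem~\ref{t:fin} applies.

Otherwise, some $\w\in\Sigma$ has total weight $s>1$, and some $\w'\in\Sigma$ has two non-zero weights $p_0$ and $q_0$. Put $M$ and $N$ in the corresponding positions of $\w'$, and $\Omega$ in the others. Then apply $n$ times the construct $P\mapsto\w(P,\dots,P)$, which multiplies $\NT$ by $s$. We obtain $M\boxplus N$ with $p=s^np_0$ and $q=s^nq_0$, and these are at least $1$ for large $n$. Here $\kappa=\infty$, so Lemma~\ref{l:ogre} applies, and even the two induced equivalences differ.
\end{proof}

\section{The weighted relational model}\label{sec:rel}

\subsection{Taylor expansion of the semantics}

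The set $\D$ of \dfn{types} is defined inductively: a type is a stream $\alpha=(\bar\alpha_j)_j$ of bags of types. Take commuting indeterminates $X_{x,\alpha}$, for $x$ a variable and $\alpha\in\D$. A monomial $\Gamma$ in these indeterminates is a relational typing context. We write $X_x^{\bar\alpha}=\prod_{\gamma\in\bar\alpha}X_{x,\gamma}$ and $X_{\vec y}^\alpha=\prod_jX_{y_j}^{\bar\alpha_j}$, where products over bags respect multiplicities.

The weighted relational semantics~\cite{LMMP} assigns to $M$ and $\beta\in\D$ a formal series $\sem M_\beta$ with coefficients in $\K$:
\begin{align*}
\sem x_\beta&=X_{x,\beta},&
\sem{MN}_\beta&=\sum_{\bar\alpha}\sem M_{\bar\alpha\cons\beta}\prod_{\gamma\in\bar\alpha}\sem N_\gamma,\\
\sem{\lambda x.M}_{\bar\alpha\cons\beta}&=[X_x^{\bar\alpha}]\,\sem M_\beta,&
\sem{\w(M_1,\dots,M_r)}_\beta&=\sum_iw_i\sem{M_i}_\beta.
\end{align*}
Here $[X_x^{\bar\alpha}]$ extracts a coefficient with respect to all the indeterminates $X_{x,\gamma}$. Let $\sem M_{\Gamma,\beta}$ be the coefficient of $\Gamma$ in $\sem M_\beta$, and write $M\leD N$ for the coefficientwise order. On probabilistic terms, these are the matrices and the order of the probabilistic coherence space $\D$ of~\cite{EPT11}. Over $\B$, this is the relational model of non-determinism of~\cite{BEM}.

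As usual, $\sem{M\{N/x\}}_\beta$ is obtained from $\sem M_\beta$ by substituting $\sem N_\gamma$ for each $X_{x,\gamma}$, and the semantics is therefore invariant under $\beta$-conversion. We also use that a pure term with no hnf has no relational type~\cite[Section 7]{BCV}, so that its semantics is $0$.

Every normal value term has exactly one \dfn{typing} $(\Gamma,\alpha)$~\cite[Section 7.2]{BCV}, computed as follows. Let $m=\lambda\vec y.z\,\vec m$ have argument list $(j_i,m_i)_i$, where $m_i$ has typing $(\Gamma_i,\gamma_i)$. Let $\beta$ be the type whose $j$-th bag is $[\gamma_i\mid j_i=j]$. The typing of $m$ is the pair $(\Gamma,\alpha)$, with $\vec y$ absent from $\Gamma$, such that
\begin{equation}\label{e:typing}
\Gamma\cdot X_{\vec y}^\alpha=X_{z,\beta}\,\Gamma_1\cdots\Gamma_r.
\end{equation}

\begin{lemma}\label{l:factor}
Each pair $(\Gamma,\alpha)$ is the typing of finitely many normal terms $m$, and there are positive integers $n_m$ such that, for all $M$,
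\[\sem M_{\Gamma,\alpha}=\sum_{m\text{ of typing }(\Gamma,\alpha)}n_m\,\mo Mm.\]
\end{lemma}
\begin{proof}
First, $\sem M=\sum_H\ev_M(H)\sem H$. For probabilistic terms, this is the strong adequacy theorem of~\cite{LP}. In general, it follows from Lemma~\ref{l:principle}. Conditions (a), (b) and (d) are clear. For (c), as in Lemma~\ref{l:basic}, $M$ has the same semantics as $M^\circ\{\Pi_\w/c_\w\}_\w$, and $\sem{M^\circ}=0$.

Next, for $\vec y$ fresh, the defining clauses give
\begin{equation}\label{e:semH}
\sem H_\alpha=[X_{\vec y}^\alpha]\sum_\beta X_{\hd(H),\beta}\prod_j\prod_{\gamma\in\bar\beta_j}\sem{H_j}_\gamma.
\end{equation}
Indeed, if $H$ has $n$ abstractions and $l$ explicit arguments, then the variables $y_i$ with $i\ge n$ occur only as the arguments $H_j$ with $j\ge l$. The extraction thus forces $\bar\beta_j=\bar\alpha_{j+n-l}$ for these $j$, and what remains is the definition of $\sem H_\alpha$.

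Let the size of a type be $1$ plus the sizes of the elements of its bags, and let the size of $\Gamma$ be the sum of the sizes of its types. We argue by induction on the total size of $(\Gamma,\alpha)$. For each $\beta$, fix an enumeration $(j_i,\gamma_i)_{1\le i\le r}$ of the elements of its bags, with their indices. By \eqref{e:semH}, $\sem H_{\Gamma,\alpha}$ is a sum over the finitely many solutions $(z,\beta,\Gamma_1,\dots,\Gamma_r)$ of \eqref{e:typing}. The summand is $\prod_i\sem{H_{j_i}}_{\Gamma_i,\gamma_i}$ if $\hd(H)=z$, and $0$ otherwise.

Each $(\Gamma_i,\gamma_i)$ is smaller than $(\Gamma,\alpha)$. We expand each factor by the induction hypothesis and distribute the product. By \eqref{e:rec}, the summand becomes a combination, with positive integer coefficients, of the moments $\mo Hm$, where $m$ has head $z$ and arguments $(j_i,m_i)$ with $m_i$ of typing $(\Gamma_i,\gamma_i)$. The terms $m$ so obtained are exactly those of typing $(\Gamma,\alpha)$, and the coefficients do not depend on $H$. Finally, we sum over $H$ with the weights $\ev_M(H)$.
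\end{proof}

\begin{corollary}\label{c:rel}
Over any semiring, $M\leT N$ implies $M\leD N$, which implies $M\leO N$.
\end{corollary}
\begin{proof}
The first implication is immediate from Lemma~\ref{l:factor}. For the second, $\leD$ is preserved by contexts, since the defining clauses are monotone. By \eqref{e:typing}, a leaf is the only normal term with its typing. So $P\leD P'$ implies $\mo Pm\le\mo{P'}m$ for every leaf $m$, and hence $\obs(P)\le\obs(P')$ by Corollary~\ref{c:obs}.
\end{proof}

Together with Theorem~\ref{t:prob}, this completes the proof of Theorem~\ref{A}. It also shows that $\leD$ may be added to the equivalent relations in Theorem~\ref{t:fin} and Corollary~\ref{c:count}.

\subsection{Non-deterministic terms}

Let $\K=\B$, and view vectors as sets. Distinct normal terms may have the same typing~\cite[Section 7.2]{BCV}, and by Theorem~\ref{C} we cannot use contexts to prove Theorem~\ref{Dthm}. Instead, we enlarge a resource term until its typing determines it. Marking subterms by numbers of copies is an idea that we take from the characteristic expansions of Blondeau-Patissier and Clairambault~\cite{BC}, who treat finite total strategies in a typed setting.

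Call \dfn{nodes} of a normal term $m$ the occurrences of its value subterms, including $m$ itself. The \dfn{forest} of $m$ has the nodes and the variable occurrences as vertices:
\begin{itemize}
\item the children of a node $\lambda\vec y.\cdots$ are the occurrences that it binds, an occurrence of $y_i$ being attached by an edge labelled $i$;
\item the children of a variable occurrence are the elements of the bags that it is applied to, those of the $j$-th bag being attached by edges labelled $j$;
\item the roots are $m$ and the free occurrences, the latter labelled with their variable.
\end{itemize}
By \eqref{e:typing} and induction on $m$, this forest consists of the syntax trees of the types in the typing of $m$; it is the desequentialization of~\cite[Section 8]{BCV}. So terms with the same typing have isomorphic forests. A term is determined by its forest together with the bijection that sends each node to its head occurrence.

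\begin{proof}[Proof of Theorem~\ref{Dthm}]
One implication is in Corollary~\ref{c:rel}. Conversely, assume $M\leD N$ and let $m\in\NT(M)$. List the nodes of $m$ as $u_1,\dots,u_s$, each after those that contain it, and let $o_\nu$ be the head occurrence of $u_\nu$. Put
\[R_\nu=s+1+\sum_{\nu'<\nu}R_{\nu'}\qquad(1\le\nu\le s).\]

\emph{Marking $m$.}
We build $\hat m\in\NT(M)$ by giving each $o_\nu$ exactly $R_\nu$ additional arguments, all of them leaves whose head is bound by $u_\nu$. This is done recursively. Write $m=\lambda\vec y.z\,\vec m$. By \eqref{e:rec}, there is $H$ with $\ev_M(H)=1$, $\hd(H)=z$ and $m_i\in\NT(H_{j_i})$ for all $i$. Mark each $m_i$ inside $\NT(H_{j_i})$. For $j$ large enough, $H_j$ is a variable $y_{j'}$, and we add the required number of copies of $\lambda\vec v.y_{j'}\,\iota\in\NT(y_{j'})$ to the $j$-th bag. By \eqref{e:rec} again, the result is in $\NT(M)$.

Call the added nodes and occurrences \emph{new}, and the others \emph{old}. New vertices have no children in the forest of $\hat m$. The node $u_\nu$ binds exactly $R_\nu\ge2$ new occurrences, and $o_\nu$ has exactly $R_\nu$ new nodes as children.

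\emph{Recovering $m$.}
By Lemma~\ref{l:factor} and $M\leD N$, some $n\in\NT(N)$ has the same typing as $\hat m$. Identify their forests. We show by induction on $\nu$ that the head of $u_\nu$ in $n$ is $o_\nu$.

By the induction hypothesis, the nodes containing $u_\nu$ are the same in $n$ as in $m$, so they are among $u_1,\dots,u_\nu$. In $n$, the node $u_\nu$ contains the occurrences that it binds, and there are at least two. Its head therefore has arguments, and must be an old occurrence $o_\mu$. The occurrences $o_1,\dots,o_{\nu-1}$ are already heads of other nodes, so $\mu\ge\nu$.

Consider the $R_\mu$ new nodes that are children of $o_\mu$. In $n$, they are immediate subterms of $u_\nu$, and at most $s$ of them have an old head. Each of the others has a new head, bound by an old node that contains it, hence by one of $u_1,\dots,u_\nu$. These heads are distinct, so
\[R_\mu-s\le R_1+\dots+R_\nu.\]
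By the definition of $R_\mu$, this forces $\mu=\nu$, which completes the induction.

It follows that the new nodes of $n$ have new heads, so they are leaves, and deleting them from $n$ yields $m$. By \eqref{e:rec} and induction, $\NT(N)$ is closed under deleting elements from bags. Hence $m\in\NT(N)$.
\end{proof}

\section{Directions for future work}

Theorems~\ref{C} and~\ref{Dthm} show that, for non-deterministic terms, extensional Taylor expansion agrees with the relational model and is strictly finer than may-convergence in contexts. The relational model becomes fully abstract in the resource calculus with tests~\cite{BCEM}, but we have no description of the may-preorder for the contexts of the non-deterministic $\lambda$-calculus itself. Such a description would have to identify the terms $O$ and $O'$ of Lemma~\ref{l:ogre}, and so to account for head normal forms of unbounded width.

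Our classification of signatures is complete only over $[0,\infty]$. Over other semirings, \eqref{e:test} gives a sufficient condition for separation, namely that the overflow vanishes in the limit, and Lemma~\ref{l:ogre} gives a sufficient condition for its failure. We do not know an exact criterion.

\begin{thebibliography}{99}
\bibitem{Bar} H.~Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, 1984.
\bibitem{BC} L.~Blondeau-Patissier and P.~Clairambault. Positional injectivity for innocent strategies. In \emph{FSCD}, 2021. arXiv:2105.02485.
\bibitem{BCV} L.~Blondeau-Patissier, P.~Clairambault and L.~Vaux Auclair. Extensional Taylor expansion. \emph{TheoretiCS}, 2026, article 7. arXiv:2305.08489.
\bibitem{Bre} F.~Breuvart. The resource lambda calculus is short-sighted in its relational model. In \emph{TLCA}, 2013.
\bibitem{BCEM} A.~Bucciarelli, A.~Carraro, T.~Ehrhard and G.~Manzonetto. Full abstraction for the resource lambda calculus with tests, through Taylor expansion. \emph{Logical Methods in Computer Science} 8(4), 2012.
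\bibitem{BEM} A.~Bucciarelli, T.~Ehrhard and G.~Manzonetto. A relational semantics for parallelism and non-determinism in a functional setting. \emph{Annals of Pure and Applied Logic} 163(7):918--934, 2012.
\bibitem{CP} P.~Clairambault and H.~Paquet. Fully abstract models of the probabilistic $\lambda$-calculus. In \emph{CSL}, 2018.
\bibitem{CuP} G.~Curzi and M.~Pagani. The benefit of being non-lazy in probabilistic $\lambda$-calculus. In \emph{LICS}, 2020. arXiv:2004.12891.
\bibitem{DL} U.~Dal Lago and T.~Leventis. On the Taylor expansion of probabilistic $\lambda$-terms. In \emph{FSCD}, 2019. Long version arXiv:1904.09650.
\bibitem{EPT11} T.~Ehrhard, M.~Pagani and C.~Tasson. The computational meaning of probabilistic coherence spaces. In \emph{LICS}, 2011.
\bibitem{EPT18} T.~Ehrhard, M.~Pagani and C.~Tasson. Full abstraction for probabilistic PCF. \emph{Journal of the ACM} 65(4), 2018.
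\bibitem{ER} T.~Ehrhard and L.~Regnier. Uniformity and the Taylor expansion of ordinary lambda-terms. \emph{Theoretical Computer Science} 403, 2008.
\bibitem{LMMP} J.~Laird, G.~Manzonetto, G.~McCusker and M.~Pagani. Weighted relational models of typed lambda-calculi. In \emph{LICS}, 2013.
\bibitem{Lev} T.~Leventis. Probabilistic B\"ohm trees and probabilistic separation. In \emph{LICS}, 2018.
\bibitem{LP} T.~Leventis and M.~Pagani. Strong adequacy and untyped full-abstraction for probabilistic coherence spaces. In \emph{FoSSaCS}, 2019.
\bibitem{MP} G.~Manzonetto and M.~Pagani. B\"ohm's theorem for resource lambda calculus through Taylor expansion. In \emph{TLCA}, 2011.
\bibitem{TAO} T.~Tsukada, K.~Asada and C.-H.~L.~Ong. Generalised species of rigid resource terms. In \emph{LICS}, 2017.
\bibitem{Vaux} L.~Vaux. Normalizing the Taylor expansion of non-deterministic $\lambda$-terms, via parallel reduction of resource vectors. \emph{Logical Methods in Computer Science} 15(3), 2019.
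\end{thebibliography}

\end{document}
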